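\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{On exceptional groups of order $p^6$ and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group is called \emph{exceptional} when one of its quotients needs more points for a faithful permutation action than the group itself. We prove that for every prime $p\ge5$ there are exactly $(11p+107)/2$ exceptional groups of order $p^6$, as conjectured by O'Brien, Prajapati and Udeep. Among the groups of order $p^7$, the proportion of exceptional groups tends to $1/9$ as $p$ increases. For all large $n$ and every prime $p$, the proportion at order $p^n$ is at least $1-p^{-cn^2}$, where $c>0$ is an absolute constant. Consequently almost all finite groups are exceptional.
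\end{abstract}

\maketitle

\section{Introduction}

Write $\mu(G)$ for the smallest degree of a faithful permutation representation of a finite group $G$. Following Easdown and Praeger \cite{EP}, a quotient $Q$ of $G$ is \emph{distinguished} if $\mu(Q)>\mu(G)$, and a group with such a quotient is \emph{exceptional}.

Britnell, Saunders and Skyner \cite{BSS} classified the exceptional groups of order $p^5$. For $p\ge5$ there are $p+6$ of them, asymptotically half of all groups of that order, and they asked what happens at order $p^6$ and above. O'Brien, Prajapati and Udeep \cite{OPU} listed $(11p+107)/2$ exceptional groups of order $p^6$, and proved an upper bound of the form $33p/2+O(1)$, so that the limiting proportion is $0$. They conjectured that their list is complete, and verified this by computer for $5\le p\le13$. We prove their conjecture.

\begin{Theorem}\label{T:six}
For every prime $p\ge5$ there are exactly $(11p+107)/2$ exceptional groups of order $p^6$, namely those listed in \cite[Section 4]{OPU}.
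\end{Theorem}

The scarcity of exceptional groups at order $p^6$ does not persist.

\begin{Theorem}\label{T:seven}
The number of exceptional groups of order $p^7$ is $\frac13p^5+O(p^4)$. Their proportion among the groups of order $p^7$ tends to $1/9$ as $p\to\infty$.
\end{Theorem}

For large orders it is the non-exceptional groups which are rare. Let $\mu^*(G)$ be the largest value of $\mu$ on the quotients of $G$.

\begin{Theorem}\label{T:large}
For each $\eps>0$ there exist $c>0$ and $n_0$ such that, for every prime $p$ and every $n\ge n_0$, all but a proportion $p^{-cn^2}$ of the groups $G$ of order $p^n$ satisfy
\[
\Bigl|\log_p\mu(G)-\frac n3+\sqrt{\frac n6}\,\Bigr|\le\eps\sqrt n,\qquad
\Bigl|\log_p\mu^*(G)-\frac n3\Bigr|\le\eps\sqrt n .
\]
If $\eps\le1/10$, then all of these groups are exceptional.
\end{Theorem}

So the proportion of exceptional groups tends to $1$ as $p\to\infty$ for each sufficiently large $n$, and also as $n\to\infty$ for each $p$. Su and Xia \cite{SX} have shown that, as $x\to\infty$, almost all groups of order at most $x$ have as their order the largest power of $2$ not exceeding $x$. Together with Theorem \ref{T:large} this gives the following.

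\begin{Theorem}
The proportion of exceptional groups among all groups of order at most $x$ tends to $1$ as $x\to\infty$.
\end{Theorem}

We have not computed $n_0$, and the limit as $p\to\infty$ for $8\le n<n_0$ remains undetermined.

\subsection{Notation}

Groups are counted up to isomorphism. For a $p$-group $G$, we write $d(G)$ for the minimal number of generators and $\Phi(G)$ for the Frattini subgroup. The \emph{socle} consists of the central elements of order dividing $p$. We call $G$ a \emph{Higman group} if $\Phi(G)$ lies in the socle. Implied constants never depend on $p$ or $n$.

\subsection{Background}

We use the following results, for primes $p\ge7$.
\begin{enumerate}
\item[(B1)] A distinguished quotient of a $p$-group has no cyclic subgroup of index at most $p$ \cite[Lemma 1.2]{BSS}.
\item[(B2)] If $G$ and $H$ are non-trivial $p$-groups, then $\mu(G\times H)=\mu(G)+\mu(H)$ \cite{Wright}.
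\item[(B3)] Exactly three exceptional groups of order $p^6$ have centre of order $p$ \cite[Section 3]{OPU}. (The groups with centre of order $p$ make up the families $\Phi_{22}$ and $\Phi_{24},\dots,\Phi_{43}$ of \cite{James}.)
\item[(B4)] There are $3p^5+O(p^4)$ groups of order $p^7$ \cite{OV}.
\end{enumerate}

In \cite{BSS}, exceptionality is mostly decided by whether a quadratic polynomial splits. The quadratic and cubic forms in Sections \ref{s:six} and \ref{s:seven} play the same role.

The enumeration of $p$-groups goes back to Higman \cite{Higman} and Sims \cite{Sims}; see also \cite{BNV}. Su and Xia \cite{SX} recently proved that, for each fixed prime, almost all groups of order $p^n$ are Higman groups. Closely related enumeration results are due to Li and Qiao \cite{LQ}. We need this fact with an error term uniform in $p$, and so we include a proof, without claiming priority.

\subsection{Organisation of the paper}

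Section \ref{s:prelim} expresses minimal degrees in terms of characters of central subgroups. Sections \ref{s:six} and \ref{s:seven} treat the orders $p^6$ and $p^7$. Section \ref{s:reduction} reduces Theorem \ref{T:large} to a question about random alternating forms, which is answered in Section \ref{s:random}.

\section{Preliminaries}\label{s:prelim}

\subsection{Weights}

Let $Z$ be a subgroup of the socle of a $p$-group $G$, and let $Z^*=\mathrm{Hom}(Z,\F_p)$. The \emph{weight} $w(\lambda)$ of a non-zero $\lambda\in Z^*$ is the least index of a subgroup $H$ with $H\cap Z=\ker\lambda$. Let $\mu_Z(G)$ be the least total weight of a basis of $Z^*$. The next lemma is a form of a theorem of Johnson \cite{Johnson}; compare \cite{EST}.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item If a subgroup $H$ does not contain $Z$, then the annihilator of $H\cap Z$ in $Z^*$ has a basis of total weight at most $|G:H|$.
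\item We have $\mu_Z(G)\le\mu(G)\le\mu_Z(G)+\mu(G/Z)$. If $Z$ is the socle, then $\mu(G)=\mu_Z(G)$.
\item We have $\mu(G/\ker\lambda)\ge w(\lambda)$, with equality if $Z/\ker\lambda$ is the socle of $G/\ker\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $|Z:H\cap Z|=p^r$. For non-zero $\lambda$ in the annihilator, $H\ker\lambda$ meets $Z$ in $\ker\lambda$ and has index $p^{1-r}|G:H|$. Since $rp^{1-r}\le1$, we obtain (1). In a faithful action, the annihilators arising from the orbits span $Z^*$, so $\mu_Z(G)\le\mu(G)$. Conversely, subgroups realising the weights of a basis give an action whose kernel meets $Z$ trivially. This proves (2), and (3) is (2) applied to $G/\ker\lambda$.
\end{proof}

\subsection{Higman groups}

Let $V=\F_p^d$ and $M=H^2(V,\F_p)$, so that $\dim M=\binom{d+1}2$. Let $G$ be a Higman group with $G/\Phi(G)=V$ and $|\Phi(G)|=p^s$. Pushing out the extension identifies $\Phi(G)^*$ with an $s$-dimensional subspace $W$ of $M$. Isomorphism classes of such groups correspond to $\GL(V)$-orbits of such subspaces \cite{Higman}.

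Taking $Z=\Phi(G)$, we have $w(\lambda)=p^{1+j}$, where $j$ is the least codimension of a subspace of $V$ on which the class $\lambda$ restricts to zero. Each $\lambda$ has a commutator form $b_\lambda(x,y)=\lambda([x,y])$, and $\lambda\mapsto b_\lambda$ is an equivariant surjection from $M$ onto the space $\A$ of alternating forms. For odd $p$ we have $M=\A\oplus V^*$, the second coordinate being $\pi_\lambda(x)=\lambda(x^p)$.

\begin{lemma}\label{lem:higman}
Let $G$ be a Higman group.
\begin{enumerate}
\item If $b_\lambda$ has corank $k$, then $p^{(d-k)/2+1}\le w(\lambda)\le p^{(d-k)/2+2}$.
\item If $p$ is odd and $d\le4$, then $w(\lambda)\le p^3$, and so $\mu(G)\le sp^3+dp$.
\item For $N\trianglelefteq G$, the quotient $G/N$ embeds in $G/(N\cap\Phi(G))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The maximal totally isotropic subspaces for $b_\lambda$ have codimension $(d-k)/2$. On such a subspace $\lambda(x^p)$ is linear, and the class vanishes on its kernel. This gives (1). For (2), a hyperplane inside $\ker\pi_\lambda$ has dimension at most $3$, and so has a totally isotropic subspace of codimension at most $1$. For (3), take the preimage of a complement in $V$ to the image of $N$.
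\end{proof}

\subsection{Lie rings}

In Sections \ref{s:six} and \ref{s:seven} we assume $p\ge7$, and use the Lazard correspondence \cite{Khukhro} to replace groups of order at most $p^7$ by nilpotent Lie rings. Subgroups become subrings, normal subgroups become ideals, and centres and orders of elements are preserved. We transfer all our terminology accordingly. Thus $\Phi(L)=pL+[L,L]$, and we put $\Omega(L)=\{x\in L\mid px=0\}$.

\section{Groups of order $p^6$}\label{s:six}

Throughout this section $L$ is an exceptional ring of order $p^6$, with distinguished quotient $Q=L/N$, and with socle $Z$ of rank $s$. Weights in a ring are taken with respect to its socle. Since \cite{OPU} supplies the lower bound in Theorem \ref{T:six}, only an upper bound is needed.

\subsection{First reduction}

\begin{proposition}\label{prop:factor}
There are at most $p+6$ possibilities for $L$ with $Z\not\le\Phi(L)$.
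\end{proposition}
\begin{proof}
Here $L=L_0\oplus C_p$. Every quotient of $L$ is either a quotient of $L_0$, or the direct sum of one with $C_p$. By (B2) the ring $L_0$ is exceptional, and the count in \cite{BSS} applies.
\end{proof}

From now on we assume that $Z\le\Phi(L)$, so that every weight of $L$ is at least $p^2$. Also $s\le3$. Indeed, otherwise $|L/Z|\le p^2$, so that $L$ has two generators $x,y$, and $Z$ is spanned by $px$, $py$ and $[x,y]$, a contradiction.

\begin{lemma}\label{lem:ideals}
\begin{enumerate}
\item If $H\le L$ realises a weight $p^2$, then $B=H+Z$ is a maximal ideal, and $\Phi(B)$ is an ideal satisfying $p\Phi(L)\le\Phi(B)\le H$.
\item A ring with an elementary abelian ideal of index at most $p$ has no weight exceeding $p^2$.
\item $L$ has no elementary abelian maximal ideal.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $B$ has index $p$ and $\Phi(B)=\Phi(H)$. In (2), either the ring is elementary abelian, or the ideal contains the socle and we may use its hyperplanes.

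For (3), suppose that $L=A+\langle x\rangle$, where $A$ is such an ideal. The kernel of $\ad x$ on $A$ is $Z$, so $\ad x$ has $s$ Jordan blocks on $A$, and at most $s$ on the image of $A$ in $Q$. Hence either $Q$ is elementary abelian, or its socle lies in this image and has rank at most $s$. In both cases $\mu(Q)\le sp^2\le\mu(L)$, a contradiction.
\end{proof}

\subsection{Rings of degree $3p^2$}

\begin{lemma}\label{lem:conic}
Suppose that $s=3$ and $pL\le Z$. Then the elements of weight $p^2$ in $Z^*$ are the non-trivial zeros of a quadratic form $q$.
\end{lemma}
\begin{proof}
If $L/Z$ is abelian, then $L$ is a Higman ring with $d=3$. Identify $\A$ with $V$ by writing $b_\lambda(x,y)=\det(v,x,y)$, so that $W\le V\oplus V^*$. The class $(v,\pi)$ vanishes on a plane if and only if that plane contains $v$ and lies in $\ker\pi$. So we take $q=\pi(v)$.

Otherwise $L$ has two generators $x,y$. Let $c=[x,y]$; then $pc=0$. The weight of $\lambda$ is $p^2$ exactly when some maximal ideal is elementary abelian modulo $\ker\lambda$. This means that the functionals $a\mapsto\lambda(pa)$ and $a\mapsto\lambda([c,a])$ on $L/\Phi(L)$ are dependent. We take $q$ to be their determinant.
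\end{proof}

A non-zero ternary quadratic form with two independent zeros is non-degenerate, or a product of two independent linear forms, or a multiple of a square. Its zeros span the space in the first two cases, and form a plane in the third.

\begin{proposition}\label{prop:3p2}
There are at most $2p+18$ possibilities for $L$ with $\mu(L)=3p^2$.
\end{proposition}
\begin{proof}
Here $s=3$. By Lemma \ref{lem:ideals}(1), the ideal $p\Phi(L)$ lies in every point stabilizer of a minimal representation. So it is zero, and $pL\le Z$.

Suppose that $L/Z$ is non-abelian. In the notation above, $Z$ is spanned by $px,py,[c,x],[c,y]$, and $L$ is determined by the single relation $pa=[c,b]$ among them, where $a,b\in L/\Phi(L)$. If $a$ and $b$ are independent, we may write it as $px=\gamma[c,y]$ with $\gamma\ne0$, and rescaling $y$ multiplies $\gamma$ by an arbitrary non-zero square. If they are dependent, we may write it as $px=0$, or $[c,x]=0$, or $px=[c,x]$. So there are at most $5$ rings.

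Suppose that $L/Z$ is abelian. If $q=0$, then Lemmas \ref{lem:weights}(2) and \ref{lem:higman}(3) give $\mu(Q)\le2p^2+3p<\mu(L)$. So $q\ne0$, and the zeros of $q$ span $W$. Let $P$ be the projection of $W$ to $V$, and let $P'\le V$ be the annihilator of $W\cap V^*$. Then $\dim P=\dim P'$, and
\[
W=\{(v,\pi)\mid v\in P,\ \pi|_{P'}=\beta(v,\cdot)\}
\]
for a bilinear map $\beta:P\times P'\to\F_p$. An element $g\in\GL(V)$ transports $(P,P',\beta)$ in the natural way and multiplies $\beta$ by $\det g$. In particular the scalar $t$ sends $\beta$ to $t\beta$. So it suffices to count triples up to change of basis and rescaling of $\beta$.

If $P=P'$ then $q=\beta(v,v)$. Let $\omega$ be the alternating part of $\beta$. There are three cases, in which $X_1,X_2,X_3$ denote coordinates.
\begin{enumerate}
\item[(a)] $\dim P=2$ and $q=X_1X_2$. Then $\omega=\gamma X_1\wedge X_2$, with $\gamma$ taken up to sign. This gives $(p+1)/2$ triples.
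\item[(b)] $\dim P=3$ and $q=X_1X_2$. Either $\omega$ is as in (a), or a change of $X_3$ gives $\omega=\ell(X_1,X_2)\wedge X_3$, where we may take $\ell$ to be $X_1$ or $X_1+X_2$. This gives $(p+5)/2$ triples.
\item[(c)] $\dim P=3$ and $q$ is non-degenerate. All such forms $q$ are similar. The group $\mathrm{SO}(q)$ acts on the forms $\omega$ as it does on vectors, and so has $p+1$ orbits by Witt's theorem.
\end{enumerate}

If $P\ne P'$ are lines, then $\beta$ is zero or not, giving $2$ triples. If they are distinct planes, write $P=\langle e_0,e_1\rangle$ and $P'=\langle e_0,e_2\rangle$, and let $\beta_{ij}=\beta(e_i,e_j)$. We may rescale $e_1$ and $e_2$, and add multiples of $e_0$ to them. If $\beta_{00}\ne0$, we can arrange that $\beta_{00}=1$, $\beta_{10}=\beta_{02}=0$ and $\beta_{12}\in\{0,1\}$. If $\beta_{00}=0$, we can arrange that the other entries lie in $\{0,1\}$, with $\beta_{12}=0$ unless $\beta_{10}=\beta_{02}=0$. This gives $2+5=7$ triples.

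The total is $5+(p+1)/2+(p+5)/2+(p+1)+2+7=2p+18$.
\end{proof}

\subsection{Distinguished quotients}

\begin{lemma}\label{lem:quotients}
If $\mu(Q)>p^3+p^2$, then $|Q|=p^5$ and one of the following holds.
\begin{enumerate}
\item[(I)] $\mu(Q)=p^4$, the socle of $Q$ has order $p$, the additive group of $Q$ is $C_{p^3}\times C_p\times C_p$, and $\Omega(Q)$ is non-abelian.
\item[(II)] $\mu(Q)=2p^3$, the socle of $Q$ is $pQ$ and has order $p^2$, and every weight of $Q$ is $p^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (B1) the exponent of $Q$ is at most $p^3$, so $Q$ is non-abelian. Let $Y$ be its socle, of rank $t$. For $0\ne\lambda\in Y^*$, let $R=Q/\ker\lambda$ and $\bar Y=Y/\ker\lambda$. Since $R$ is not cyclic, it has a subring of order $p$ other than $\bar Y$. So $w(\lambda)\le|R|/p=|Q|p^{-t}$. The hypothesis now forces $|Q|=p^5$ and $t\le2$, with equality in this bound for every $\lambda$.

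Hence every subring of $R$ of order $p^2$ contains $\bar Y$. Considering cyclic subrings, we see that $pR$ is cyclic, and contains $\bar Y$ if it is non-zero. Considering elementary abelian subrings, we see that $\Omega(R)$ has no abelian subring of order $p^3$. So $|\Omega(R)|\le p^3$, and $\Omega(R)$ is non-abelian if equality holds. For $t=1$ this gives (I).

Let $t=2$. Then $|R|=p^4$, so $pR\ne0$. If $p^2Q\ne0$, then $p^2Q$ is an ideal of order $p$, and so equals $\ker\lambda$ for some $\lambda$. For this $\lambda$ we have $pR=\bar Y$, whence $pQ\le Y$, which is absurd. So $p^2Q=0$, and $pR=\bar Y$ for all $\lambda$. Therefore $pQ=Y$.
\end{proof}

\begin{lemma}\label{lem:typeII}
In case {\rm(II)} we have $\mu(L)<p^3+p^2$.
\end{lemma}
\begin{proof}
Otherwise $p^3+p^2\le\mu(L)<2p^3$. Then a basis of $Z^*$ of least weight has one element of weight $p^3$, and $s-1\ge1$ elements of weight $p^2$. Let $H$ realise any weight $p^2$. If $N\le H$, then Lemma \ref{lem:weights}(1), applied to $H/N$, gives a weight of $Q$ less than $p^3$. So $N\cap H=0$.

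Since $pQ$ is the socle of $Q$, we have $p\Phi(L)\le N$. Lemma \ref{lem:ideals}(1) now gives $p\Phi(L)=0$. Thus $pL+N$ is central and elementary abelian of order $p^3$, so $s=3$ and Lemma \ref{lem:conic} applies. The zeros of $q$ span exactly a plane, and therefore fill it. So some element of weight $p^2$ vanishes on $N$, contradicting the previous paragraph.
\end{proof}

Consequently, either $\mu(L)\in\{p^2,2p^2,3p^2,p^3\}$, or case (I) holds.

\subsection{Rings of degree $p^2$, $2p^2$ and $p^3$}

\begin{proposition}\label{prop:2p2}
There are at most $(p+43)/2$ possibilities for $L$ with $\mu(L)\le2p^2$.
\end{proposition}
\begin{proof}
If $\mu(L)=p^2$, then the ideal $\Phi(B)$ of Lemma \ref{lem:ideals}(1) is zero, contrary to Lemma \ref{lem:ideals}(3). So $s=2$. Let $H_1,H_2$ realise a basis of least weight, and put $B_i=H_i+Z$ and $\langle z_i\rangle=H_i\cap Z$. The ideals $F_i=\Phi(B_i)$ are non-zero, and $F_i\cap Z=\langle z_i\rangle$, so $F_1\cap F_2=0$. Hence $B_1\ne B_2$, and $A=B_1\cap B_2$ is elementary abelian of order $p^4$.

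Write $B_1=A+\langle x\rangle$ and $B_2=A+\langle y\rangle$, and let $X$ and $Y$ be the restrictions of $\ad x$ and $\ad y$ to $A$. Then
\[
F_1=XA+\langle px\rangle,\quad F_2=YA+\langle py\rangle,\quad YF_1=XF_2=0,\quad \ker X\cap\ker Y=Z.
\]
Since $[L,L]\le A$, the elements $px$ and $py$ are central. So $px=\alpha z_1$ and $py=\beta z_2$ for some $\alpha,\beta\in\F_p$. The ring is determined by these data and by $c=[x,y]$.

Choose $A_1$ maximal subject to $F_1\le A_1\le\ker Y$ and $A_1\cap Z=\langle z_1\rangle$, and choose $A_2$ symmetrically. Then $X$ has a single Jordan block on $A_1$, and $Y$ has a single block on $A_2$. Consider the map
\[
A\to A_1/XA_1\oplus A_2/YA_2\cong\F_p^2,\qquad a\mapsto(Xa,Ya).
\]
Its kernel is $A_1\oplus A_2$. By maximality, no non-zero vector in its image has a zero coordinate. So either $A=A_1\oplus A_2$, or $A=\langle t\rangle\oplus A_1\oplus A_2$ where $Xt$ and $Yt$ generate the two blocks.

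Adding elements of $A$ to $x$ and $y$ changes $c$ by an arbitrary element of $XA+YA$, and changes nothing else. Let $a_i$ denote a generator of the block $A_i$. Up to interchanging $x$ and $y$, we are therefore in one of the rows of Table \ref{tab:2p2}. (For dimensions $(1,3)$, the case $c=a_1+a_2$ becomes $c=a_2$ when $A_2$ is replaced by the block generated by $c$.)

\begin{table}[ht]
\caption{Parameters for rings of degree $2p^2$.}\label{tab:2p2}
\begin{tabular}{llll}
$(\dim A_1,\dim A_2)$ & $c$ & Divisors of $\alpha,\beta$ & Number\\ \hline
$(1,3)$ & $0$ & $*,\ *$ & $2$\\
$(1,3)$ & $a_1$ & $\eta,\ *$ & $2$\\
$(1,3)$ & $a_2$ & $*,\ \xi\eta^2$ & $2$\\
$(2,2)$ & $0$ & $*,\ *$ & $3$\\
$(2,2)$ & $a_1$ & $\xi\eta,\ *$ & $4$\\
$(2,2)$ & $a_1+a_2$ & $\xi\eta,\ \xi\eta$ & $(p+5)/2$\\
$(1,2)$ & $t$ & $\xi\eta,\ \xi\eta^2$ & $4$\\
$(1,2)$ & $0$ & $\tau,\ \tau\eta$ & $2$
\end{tabular}
\end{table}

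We take $z_1$ and $z_2$ to be the last non-zero images of $a_1$ and $a_2$ (or of $t$) under $X$ and $Y$ respectively. Replacing $x,y$ by $\xi x,\eta y$, and in the last row $t$ by $\tau t$, divides $\alpha$ and $\beta$ by the factors shown. A star indicates an arbitrary factor, obtained by rescaling an $a_i$ not involved in $c$. So outside the sixth row we may take $\alpha,\beta\in\{0,1\}$.

In the first three rows $\alpha\ne0$, because $F_1\ne0$. In the fourth row we may interchange $\alpha$ and $\beta$. In the sixth row, $(\alpha,\beta)$ is either zero or a point of the projective line. Interchanging $x$ and $y$ acts on that line as an involution with two fixed points, leaving $1+(p+3)/2$ possibilities. In the last row we may assume $\alpha\ne0$. For if $\alpha=0$, then replacing $(x,y,A)$ by $(y,t,\langle Yt,z_2,x,z_1\rangle)$ gives a ring from the fifth row. The last column sums to $(p+43)/2$.
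\end{proof}

\begin{proposition}\label{prop:p3}
There are at most three possibilities for $L$ with $\mu(L)=p^3$.
\end{proposition}
\begin{proof}
Here $s=1$. By (B3) it suffices to exclude the case that the centre $C$ of $L$ has order at least $p^2$. Let $H$ be a subring of index $p^3$ with $H\cap Z=0$. It contains no non-zero ideal, so $A=H\oplus C$ is a proper subring. Thus $A$ is a maximal ideal and $pC=Z$. The ideal $[A,A]=[H,H]$ is zero. Then $[pH,L]=[H,pL]=0$, so $pH\le H\cap C=0$. Hence the image of $A$ in $Q$ is elementary abelian, and Lemma \ref{lem:ideals}(2) gives $\mu(Q)\le5p^2<p^3$.
\end{proof}

\subsection{Extensions of the quotients of degree $p^4$}

\begin{proposition}\label{prop:typeI}
There are at most $2p+5$ possibilities for $L$ in case {\rm(I)}.
\end{proposition}
\begin{proof}
Since $\mu(L)<p^4$, an element $x$ whose image in $Q$ has order $p^3$ itself has order $p^3$. Let $z=p^2x$, and let $E$ be the preimage of $\Omega(Q)$. Then $L=E+\langle x\rangle$ and $pE\le N$, so $px$ is central. Hence $Z=\langle z\rangle\oplus N$. Let $u,v$ lift a basis of $E/Z$, and put $n=[u,v]$. This is a non-zero element of $Z$, unchanged by adding multiples of $px$ to $u$ and $v$.

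We claim that $n\notin\langle z\rangle$. Some $\lambda$ with $\lambda(z)\ne0$ has weight at most $p^3$; let $H$ realise it. Adjust $u$ and $v$ by multiples of $px$ so that $\lambda(pu)=\lambda(pv)=0$. Then $R=L/\ker\lambda$ has additive group $C_{p^3}\times C_p\times C_p$, and $\Omega(R)=\langle u,v,z\rangle$. The image of $H$ is an additive complement to $\langle x\rangle$. It is therefore an abelian subring of order $p^2$ which, together with $z$, spans $\Omega(R)$. So $\lambda(n)=0$, proving the claim. Thus $Z=\langle z\rangle\oplus\langle n\rangle$.

Suppose that $[E,x]\le Z$. Adjust $u,v$ by multiples of $px$ so that $pu,pv\in\langle n\rangle$. Then adjust $x$ by a combination of $u,v$ so that $[u,x],[v,x]\in\langle z\rangle$. Let $U=\langle u,v,n\rangle/\langle n\rangle$. There are $u_0\in U$ and $\theta\in U^*$ such that $pa=[a,u_0]$ and $[a,x]=\theta(a)z$ for $a\in U$, and they determine $L$. The group $\GL(U)$ has $p-1$ orbits on the pairs $(u_0,\theta)$ with $\theta(u_0)\ne0$, and $4$ orbits on the others.

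Otherwise we may choose $v=[u,x]$, and then $[v,x]\in Z$ and $pv=0$. Adjust $u$ by a multiple of $px$ so that $pu=\alpha n$, and then $x$ by a multiple of $u$ so that $[v,x]=\beta z$. The pair $(\alpha,\beta)$ determines $L$, and multiplying $u$ by $\eta$ replaces it by $(\alpha/\eta,\eta\beta)$. This leaves $p+2$ possibilities.
\end{proof}

\subsection{The number of exceptional groups of order $p^6$}

For $p\ge7$, Propositions \ref{prop:factor}, \ref{prop:3p2}, \ref{prop:2p2}, \ref{prop:p3} and \ref{prop:typeI} cover all cases. They give the upper bound
\[
(p+6)+(2p+18)+\frac{p+43}2+3+(2p+5)=\frac{11p+107}2 .
\]
This is the number of groups listed in \cite{OPU}, where the case $p=5$ is settled by computation. Theorem \ref{T:six} follows.

\section{Groups of order $p^7$}\label{s:seven}

We examine two families, which by (B4) will turn out to contain all but $O(p^4)$ of the groups.

\subsection{Groups with four generators}

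\begin{proposition}\label{prop:four}
At least $p^5-O(p^4)$ groups of order $p^7$ with $d(G)=4$ are not exceptional.
\end{proposition}
\begin{proof}
Consider Higman groups with $d=4$ and $s=3$, so that $\dim M=10$. There are $O(p^3)$ hyperplanes in $V$, and $p^4$ classes vanish on each. These classes lie on $O(p^6)$ lines of $M$, and each line lies in a proportion $O(p^{-7})$ of the $3$-dimensional subspaces. So $p^{21}(1-O(1/p))$ subspaces contain none of these lines. They form at least $p^5-O(p^4)$ orbits under $\GL(V)$.

The corresponding groups have $\mu(G)\ge3p^3$. By Lemma \ref{lem:higman}, a quotient $G/N$ embeds in $G$ if $N\cap\Phi(G)=1$, and otherwise has degree at most $2p^3+4p$.
\end{proof}

\subsection{Groups with three generators}

Let $Z=\F_p^2$. Choose elements $\pi_j$ and $\sigma_{ij}$ of $Z$, for $i\in\{1,2\}$ and $j\in\{0,1,2\}$, with $\sigma_{12}=\sigma_{21}$. There are $p^{16}$ choices. Define a ring $L$ of order $p^7$, generated additively by $Z$ and $x_0,x_1,x_2,u_1,u_2$, by declaring that $Z$ is central and that
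\[
px_j=\pi_j,\quad pu_i=0,\quad [x_0,x_i]=u_i,\quad [x_1,x_2]=[u_1,u_2]=0,\quad [u_i,x_j]=\sigma_{ij}.
\]
The Jacobi identity amounts to $\sigma_{12}=\sigma_{21}$.

For $\lambda\in Z^*$ let $S_\lambda$ be the $2\times3$ matrix $(\lambda(\sigma_{ij}))$. Its signed $2\times2$ minors $k_0,k_1,k_2$ are quadratic forms in $\lambda$. Call $\sigma$ \emph{generic} if they are linearly independent. This is the non-vanishing of a polynomial of degree $6$, and it holds when
$S_\lambda=\left(\begin{smallmatrix}0&\lambda_1&\lambda_2\\ \lambda_1&\lambda_2&0\end{smallmatrix}\right)$.
So a proportion $1-O(1/p)$ of the choices are generic.

For generic $\sigma$ the minors span all binary quadratic forms, so $S_\lambda$ has rank $2$ whenever $\lambda\ne0$. It follows that $\Phi(L)=\langle u_1,u_2\rangle+Z$, that $Z$ is the centre of $L$, and that $Z/\ker\lambda$ is the centre of $L/\ker\lambda$.

\begin{lemma}\label{lem:cubic}
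Let $\sigma$ be generic, and suppose that the cubic form $C(\lambda)=\sum_jk_j(\lambda)\lambda(\pi_j)$ is non-zero. Then $L$ is exceptional if and only if $C$ has two independent zeros in $Z^*$.
\end{lemma}
\begin{proof}
We work in $L/\ker\lambda$, where $\kappa=\sum_jk_j(\lambda)x_j$ centralizes $u_1$ and $u_2$. The subring $\langle u_1,u_2\rangle$ shows that $w(\lambda)\le p^4$. If $C(\lambda)=0$, then $\langle\kappa,u_1,u_2\rangle$ shows that $w(\lambda)\le p^3$.

Conversely, let $H$ be a subring meeting the centre trivially, and meeting the Frattini subring in a subspace of dimension $i$. The image of $H$ in $V=L/\Phi(L)$ annihilates this subspace under the pairing $S_\lambda$. The annihilator has dimension $3-i$ and contains $\kappa$. So $|H|\le p^3$, and equality implies that $p\kappa\in H$, that is, $C(\lambda)=0$. Hence $w(\lambda)$ is $p^3$ if $C(\lambda)=0$, and $p^4$ otherwise.

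Now $\mu(L/\ker\lambda)=w(\lambda)$. Every other proper quotient is a quotient of $L/Z$, and has degree at most $2p^3+3p$ by Lemma \ref{lem:higman}. Since $C$ cannot vanish everywhere, the largest degree of a proper quotient is $p^4$. Finally, $\mu(L)=2p^3$ if $C$ has two independent zeros, and $\mu(L)>p^4$ if not.
\end{proof}

\subsection{Counting exceptional groups}

A ring $L$ arises from at most $p^{11}/2$ generic choices of parameters. Indeed, the parameters $\sigma_{ij}=[[x_0,x_i],x_j]$ and $\pi_j=px_j$ are determined by a basis of $Z$ and the images of $x_0,x_1,x_2$ in $V$. The plane $\langle x_1,x_2\rangle$ is the only one on which the commutator map to $\Phi(L)/Z$ vanishes. So there are at most $p^4\cdot p^3\cdot p^4$ possibilities, and negating all five vectors leaves the parameters unchanged.

For generic $\sigma$, the map $\pi\mapsto C$ is a linear surjection onto the binary cubic forms. A proportion $1/6+O(1/p)$ of these have two independent zeros. So this family contains at least $\frac13p^5-O(p^4)$ exceptional groups, and at least $\frac53p^5-O(p^4)$ non-exceptional groups. With Proposition \ref{prop:four} we have accounted for $3p^5-O(p^4)$ groups, and Theorem \ref{T:seven} follows from (B4).

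\section{Reduction to Higman groups}\label{s:reduction}

From now on $p$ is any prime and $n$ is large. Put
\[
h(d,s)=s\binom{d+1}2-s^2-d^2,\qquad D=\max_d h(d,n-d).
\]
Counting subspaces of $M$ shows that there are at least $p^D$ groups of order $p^n$. For $d=2n/3+x$ we have
\[
h(d,n-d)=\tfrac2{27}n^2(n-6)-\tfrac12x^2(n+x)+O(n|x|).
\]
Therefore
\begin{equation}\label{eq:D}
D=\tfrac2{27}n^2(n-6)+O(n),\qquad h(d,n-d)\le D-nx^2/7+O(n).
\end{equation}
Call a family of groups \emph{negligible} if there are $c>0$ and $n_0$ such that it has at most $p^{D-cn^2}$ members of order $p^n$, for all $p$ and all $n\ge n_0$. In proving that a family is negligible, we may fix boundedly many integer parameters between $0$ and $n$.

\subsection{Counting orbits}

The following estimate is enough for our purposes. Sharper results on average stabilizer orders are given in \cite{BLQR}.

\begin{lemma}\label{lem:orbits}
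Let $4\le d\le n$ and $112\le t\le n$. Let $\mathcal B$ be a $\GL(V)$-invariant set of $t$-dimensional subspaces of $M$. Let $\theta$ be the probability that $t$ independent uniform elements of $M$ form a basis of a member of $\mathcal B$. Then $\mathcal B$ has at most $\theta^{1/2}p^{h(d,t)+O(n)}$ orbits.
\end{lemma}
\begin{proof}
For $g\in\GL(V)$, take independent vectors $v_1,gv_1,\dots,v_u,gv_u$ with $u$ maximal, and let $Y$ be their span. Then $gv\in Y+\langle v\rangle$ for $v\notin Y$, so on a complement to $Y$ the map $g$ is scalar modulo $Y$. Hence at most $p^{6ud+1}$ elements have a given value of $u$.

Let $u'=\lceil u/2\rceil$, and extend $v_1,gv_1,\dots,v_{u'},gv_{u'}$ to a basis by vectors $y_l$. The bivectors $gv_i\wedge gy_l-v_i\wedge y_l$, for $i\le u'$, are independent, as the coefficients of the $v_i\wedge y_l$ show. So the fixed space of $g$ on $\A$, and hence on $M$, has codimension at least $u'(d-2u')\ge ud/8$. The pointwise stabilizer of $56$ random elements of $M$ therefore has expected order at most $\sum_up^{6ud+1-7ud}\le2p$.

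Let $T$ be the span of our $t$ random elements, and $\Gamma_T$ its stabilizer. The pointwise stabilizer of any $56$ of these elements has a subgroup of index at most $p^{56t}$ in $\Gamma_T$. Using two disjoint sets of $56$ elements, we get $\mathbb E|\Gamma_T|^2\le p^{112t}(2p)^2$. The number of orbits is
\[
\frac{|M|^t}{|\GL_t(p)|\,|\GL_d(p)|}\,\mathbb E\bigl(1_{T\in\mathcal B}\,|\Gamma_T|\bigr),
\]
and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{The bound of Sims}

This subsection adapts the method of \cite{Sims}. For a $p$-group $G$, write $\Phi=\Phi(G)$, $V=G/\Phi$, $d=\dim V$ and $|\Phi|=p^e$. Let $P=[\Phi,G]\Phi^p$ and $|\Phi:P|=p^f$, so that $G/P$ is a Higman group.

For $U\le V$ let $G_U$ be the preimage of $U$, and let $\phi(U)=\Phi(G_U)P/P$. If $\phi(U)=\Phi/P$, then $\Phi(G_U)=\Phi$, because the lower $p$-central series of $G/\Phi(G_U)$ becomes stationary at its second term. In that case $d(G_U)=\dim U$. Let $m$ be the least dimension of such a subspace $U$.

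\begin{lemma}\label{lem:chain}
If $\phi(U)\ne\Phi/P$, then there is a chain $U=U_0<U_1<\dots<U_k$, with $\dim U_i=\dim U+i$, such that $\phi(U_1)<\dots<\phi(U_k)=\Phi/P$.
\end{lemma}
\begin{proof}
We work modulo $P$. Take a longest chain with $\phi(U_1)<\dots<\phi(U_k)$, and suppose that $\phi(U_k)$ is proper. By maximality it contains all $p$-th powers and all of $[U_k,V]$. So $p$ is odd, and $[x,y]\notin\phi(U_k)$ for some $x,y\in V$.

Write $U_k=U_{k-1}+\langle v\rangle$. The vectors $z$ with $\phi(U_{k-1}+\langle z\rangle)=\phi(U_{k-1})$ form a subspace, which does not contain $v$ if $k\ge2$. In that case choose $x'\in\{x,x+v\}$ outside this subspace; if $k=1$, let $x'=x$. Put $U_k'=U_{k-1}+\langle x'\rangle$. Then $\phi(U_k')\le\phi(U_k)$ and $[x',y]\notin\phi(U_k)$. Replacing $U_k$ by $U_k'$ and $U_k'+\langle y\rangle$ gives a longer chain, a contradiction.
\end{proof}

It follows that, for all $U\le V$,
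\begin{equation}\label{eq:phi}
\dim\phi(U)\le f-m+\dim U+1 .
\end{equation}
In particular $m\le f+1$.

Let $r(G)=\dim H^2(G,\F_p)$. The Lyndon--Hochschild--Serre spectral sequence gives the following two facts.
\begin{enumerate}
\item[(H1)] If $N$ has index $p$ in $G$, the restriction map $H^2(G,\F_p)\to H^2(N,\F_p)$ has kernel of dimension at most $d(N)+1$.
\item[(H2)] If $Y\le\Phi$ is central of order $p$, then $r(G)\le r(G/Y)+d+1$.
\end{enumerate}

\begin{lemma}\label{lem:r}
We have $r(G)\le\binom{d+1}2-\binom{m+1}2+me+e+2m$.
\end{lemma}
\begin{proof}
Let $H=G_U$, where $\dim U=m$ and $\Phi(H)=\Phi$. Apply Lemma \ref{lem:chain} to $H/P$, starting from the zero subspace. By minimality of $m$ we obtain a full flag $(U_i)$ of $U$, with $\dim\phi(U_i)\ge i-1$. So each $G_{U_i}/P$ has at most $f+1$ generators.

In a central extension of $H/P$ by $C_p$, the preimage of $\Phi/P$ is abelian, since the second centre centralizes the Frattini subgroup. So restriction from $H/P$ to $\Phi/P$ has image of dimension at most $f$. Now (H1) gives $r(H/P)\le f+m(f+2)$, and (H2) gives $r(H)\le me+e+2m$. Finally, we pass from $H$ to $G$ through subgroups with $m,m+1,\dots,d$ generators, using (H1) at each step.
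\end{proof}

\begin{proposition}\label{prop:sims}
For each $\eta>0$, the groups with $m>\eta n$ or $|d-2n/3|>\eta n$ are negligible.
\end{proposition}
\begin{proof}
Fix $d,e,f,m$. To count the groups $G/P$, divide a basis of $V$ into $\lceil n^{1/3}\rceil$ nearly equal blocks. For each subspace $U$ spanned by one or two blocks, there are at most $p^{n^2}$ choices for $\phi(U)$. By \eqref{eq:phi}, each commutator of two basis elements then has at most $p^{f-m+O(n^{2/3})}$ possible values. The $p$-th powers contribute a factor of at most $p^{n^2}$. So there are at most $p^{d^2(f-m)/2+O(n^{8/3})}$ groups $G/P$.

We recover $G$ by successive central extensions by $C_p$, along which $d$ and $m$ are constant. By Lemma \ref{lem:r}, and since $f\ge m-1$, the logarithm to base $p$ of the number of groups is at most
\[
\tfrac12d^2(e-m)+\sum_{j=f}^{e-1}m(j-m/2)+O(n^{8/3})\le\tfrac12(e-m)(d^2+me)+O(n^{8/3}).
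\]
By compactness and \eqref{eq:D}, it suffices to consider
\[
F=(y-z)(x^2+yz)=x^2y+z(y-x)-yz^2
\]
on the region $x+y=1$, $0\le z\le\min(x,y)$, and to show that $F<4/27$ except at $x=2/3$, $z=0$.

For $y\le1/2$ this is clear from the second expression. For $1/2\le y\le3/4$, the inequality of the means gives $F\le(x^2+y^2)^2/(4y)$. This bound is convex in $y$, and so is at most $25/192$. For $y\ge3/4$, the function $F$ increases with $z$, so $F\le x(1-2x)\le1/8$.
\end{proof}

\subsection{The non-central part of the Frattini subgroup}

Let $Z$ be the intersection of $\Phi$ with the socle, and let $|\Phi:Z|=p^a$. Thus $G$ is a Higman group if and only if $a=0$. For a generating tuple $(g_1,\dots,g_d)$, put $N_i=\langle g_1,\dots,g_i\rangle\Phi$ and $C_i=C_\Phi(N_i)$. Call the tuple \emph{$k$-adapted} if $\Phi(N_k)=\Phi$ and if, for $k\le i<d$, either $C_i$ is central in $G$ or $C_{i+1}<C_i$. Every group has an $m$-adapted tuple.

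\begin{lemma}\label{lem:adapted}
Fix $d,e,k,b$ with $d+e\le n$. Up to isomorphism, the number of pairs consisting of a group with $a\ge b$ and a $k$-adapted tuple is at most $p^E$, where
\[
E=(e-b)\binom d2+b^2d+O\bigl(n(k+1)(k+e)\bigr).
\]
\end{lemma}
\begin{proof}
By (H2), the number of choices for $(N_k;g_1,\dots,g_k)$ is absorbed by the error term. For $i\ge k$, the group $N_{i+1}$ is determined by $N_i$, the element $g_{i+1}^p\in\Phi$, and an automorphism of $N_i$ acting trivially on $N_i/\Phi$.

Such an automorphism has at most $p^{ke}$ possible restrictions to $N_k$. If it fixes $N_l$ pointwise, where $k\le l<i$, then it sends $g_{l+1}$ to $g_{l+1}z$ with $z\in C_l$. If $C_l$ is central, then $z^p=1$ because $g_{l+1}^p$ is fixed, and so $z\in Z$. Otherwise $|C_l|\le p^{e-(l-k)}$. In either case there are at most $p^{e-\min(l-k,b)}$ choices for $z$. So there are at most $p^{ke+(i-k)(e-b)+b^2}$ automorphisms, and we multiply over $i$.
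\end{proof}

\begin{proposition}\label{prop:higman}
The groups which are not Higman groups are negligible.
\end{proposition}
\begin{proof}
Choose a small absolute constant $\delta\le1/10$, and then $\eta\le1/30$ small in terms of $\delta$. By Proposition \ref{prop:sims} we may assume that $m\le\eta n$ and $0.6n\le d\le0.7n$. For $a>\delta n$, Lemma \ref{lem:adapted} with $k=m$ and $b=\lceil\delta n\rceil$ gives
\[
E\le\bigl(2/27-\delta/10+O(\eta)\bigr)n^3,
\]
which suffices. So suppose that $1\le a\le\delta n$, and let $s=e-a\ge n/5$.

For $Y\le Z$ let $S(Y)=\{x\in\Phi\mid [x,G]\le Y,\ x^p\in Y\}$. These subgroups satisfy $S(Y\cap Y')=S(Y)\cap S(Y')$ and $S(1)=Z$. By intersecting at most $a$ hyperplanes of $Z$, we find $Y$ with $S(Y)=Z$ and $|Z:Y|=p^{s^*}$, where $s^*\le a$. The group $G^*=G/Y$ has the same values of $d$ and $a$ as $G$, and $|\Phi(G^*)|=p^{a+s^*}\le p^{2a}$. The group $G$ is determined by $G^*$ and a subspace $W^*$ of $H^2(G^*,\F_p)$ of dimension $s-s^*$.

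We first count the groups $G^*$ together with a basis of their Frattini quotient. Lift the basis to a generating tuple. We can make this tuple $k$-adapted, with $k\le4a$, by moving at most $5a$ entries to the front. Indeed, at most $4a$ entries are needed for their powers and commutators to span $\Phi(G^*)$ modulo the next term of the lower $p$-central series, and at most $a$ more to make $C_i$ central. So Lemma \ref{lem:adapted}, with $b=a$, gives at most $p^{s^*\binom d2+O(a^2n)}$ possibilities.

Lemma \ref{lem:r} gives $r(G^*)\le\binom{d+1}2+O(a^2)$. The inflation map $M\to H^2(G^*,\F_p)$ has kernel of dimension at most $2a$, so its image has codimension $O(a^2)$. Hence some subspace $T\le M$ of dimension $t=s-O(a^2)$ is mapped injectively into $W^*$. If $t<112$ we take $T=0$ and $t=0$ instead; in that case $n=O(a^2)$.

By Lemma \ref{lem:orbits}, a suitable choice of basis makes $T$ one of $p^{h(d,t)+O(a^2n)}$ fixed subspaces. The space $W^*$ is spanned by the image of $T$ and $s-s^*-t$ further classes. Altogether, the logarithm of the number of groups is at most
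\[
h(d,t)+(s-t)\binom{d+1}2+O(a^2n)=h(d,s)+O(a^2n).
\]
But $D-h(d,s)\ge h(d,e)-h(d,s)\ge an^2/6$ for large $n$. If $\delta$ is small enough, there are therefore at most $p^{D-n^2/10}$ groups.
\end{proof}

\section{Groups of large order}\label{s:random}

Fix $0<\eps\le1/10$; constants may now depend on $\eps$. By Propositions \ref{prop:sims} and \ref{prop:higman}, Lemma \ref{lem:orbits} and \eqref{eq:D}, we need only consider Higman groups with $|d-2n/3|\le\eps\sqrt n$. Put $s=n-d$ and $\kappa=\sqrt{2n/3}$.

\subsection{Random spaces of alternating forms}

Let $0\le k\le d$ with $k\equiv d\pmod2$. Choosing first the radical and then a non-degenerate form on the quotient, we find that the proportion of forms in $\A$ of corank $k$ is
\begin{equation}\label{eq:corank}
\rho_k=p^{-\binom k2+O(1)}.
\end{equation}

\begin{proposition}\label{prop:random}
Let $\lambda\mapsto b_\lambda$ be a uniformly random linear map $\F_p^s\to\A$. For some $c>0$ and all large $n$, the following hold with probability at least $1-p^{-cn^2}$.
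\begin{enumerate}
\item Some $b_\lambda$ has corank at most $\eps\kappa$.
\item Every basis of $\F_p^s$ contains some $\lambda$ for which $b_\lambda$ has corank at most $(1+\eps)\kappa$.
\item There is a basis of $\F_p^s$ on which every $b_\lambda$ has corank at least $(1-\eps)\kappa$.
\end{enumerate}
\end{proposition}
\begin{proof}
The forms attached to a fixed basis are independent, and $\kappa^2/2=s+o(n)$. By \eqref{eq:corank}, statement (1) fails with probability at most $p^{-\eps^2s^2+o(n^2)}$. Summing over all bases, (2) fails with probability at most $p^{s^2-(1+\eps)^2s^2+o(n^2)}$.

For (3), let $k$ be the least integer of the same parity as $d$ with $k\ge(1-\eps)\kappa$. Let $R$ be the set of forms of corank $k$, and put $\rho=\rho_k$ and $u=\lfloor\eps s/3\rfloor$. Then $\rho\ge p^{3u-s}$ for large $n$. For a uniform $A\in\A$, define
\[
\gamma(b)=\mathbb P(A\in R,\ A+b\in R)-\rho^2=\sum_{\chi\ne1}|\widehat R(\chi)|^2\chi(b),
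\]
where $\widehat R$ is the normalized Fourier transform of the indicator function of $R$. Note that $|\gamma(b)|\le\rho$.

The characters of $\A$ correspond to bivectors. By \eqref{eq:corank}, each non-trivial $\GL(V)$-orbit of characters has at least $p^{2d-O(1)}$ elements. As $\widehat R$ is constant on orbits, Parseval's identity gives $|\widehat R(\chi)|^2\le\rho p^{-2d+O(1)}$ for $\chi\ne1$. Therefore
\[
\mathbb E_b\,\gamma(b)^2=\sum_{\chi\ne1}|\widehat R(\chi)|^4\le\rho^2p^{-2d+O(1)}.
\]
Call $\lambda$ \emph{bad} if $|\gamma(b_\lambda)|>\rho p^{-s}$. A given $\lambda\ne0$ is bad with probability at most $p^{2s-2d+O(1)}$. So the probability that there are $u$ linearly independent bad vectors is at most
\[
p^{u(3s-2d+O(1))}=p^{-un/3+o(n^2)}.
\]

Now fix a hyperplane $Y=Y_0\oplus\langle y_1,\dots,y_u\rangle$ of $\F_p^s$, and a vector $x\notin Y$. Condition on the restriction of our map to $Y_0$, and suppose that $Y_0$ contains at most $p^u$ bad vectors. For uniform $A$, the number of $y\in Y_0$ with $A+b_y\in R$ has mean $\rho|Y_0|$ and variance
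\[
|Y_0|\sum_{y\in Y_0}\gamma(b_y)\le2\rho|Y_0|p^u.
\]
By Chebyshev's inequality, this number is zero with probability at most $2p^u/(\rho|Y_0|)\le2p^{1-u}$. The forms $b_{x+y_1},\dots,b_{x+y_u}$ are conditionally independent and uniform. So the conditional probability that $b_\lambda\notin R$ for all $\lambda\notin Y$ is at most $(2p^{1-u})^u$.

There are fewer than $p^s$ hyperplanes. Hence the vectors $\lambda$ with $b_\lambda\in R$ fail to span $\F_p^s$ with probability at most $p^{-un/3+o(n^2)}+p^s(2p^{1-u})^u$. This proves (3).
\end{proof}

\subsection{The proportion of exceptional groups}

We can now complete the proof of Theorem \ref{T:large}. By Lemma \ref{lem:orbits}, the Higman groups for which one of the conclusions of Proposition \ref{prop:random} fails on $\Phi(G)^*$ are negligible. Let $G$ satisfy all three. Lemmas \ref{lem:weights}(2) and \ref{lem:higman}(1), with conclusions (2) and (3), give
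\[
\tfrac12\bigl(d-(1+\eps)\kappa\bigr)\le\log_p\mu(G)\le\tfrac12\bigl(d-(1-\eps)\kappa\bigr)+O(\log n).
\]
By conclusion (1) and Lemma \ref{lem:weights}(3), some quotient $G/\ker\lambda$ has degree at least $p^{(d-\eps\kappa)/2}$. On the other hand, every quotient of $G$ is a Higman group with at most $d$ generators, and so has degree at most $np^{d/2+2}$.

Since $\kappa/2=\sqrt{n/6}$ and $|d/2-n/3|\le\eps\sqrt n/2$, both estimates in Theorem \ref{T:large} hold for large $n$. As $2\eps<1/\sqrt6$, they imply that $\mu^*(G)>\mu(G)$. \qed

\begin{thebibliography}{99}

\bibitem{BNV} S. R. Blackburn, P. M. Neumann and G. Venkataraman, \emph{Enumeration of finite groups}, Cambridge University Press, 2007.

\bibitem{BLQR} M. Bl\"aser, Y. Li, Y. Qiao and A. Rogovskyy, On average orders of automorphism groups of bilinear maps over finite fields, arXiv:2503.07299.

\bibitem{BSS} J. R. Britnell, N. Saunders and T. Skyner, On exceptional groups of order $p^5$, arXiv:1408.1649.

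\bibitem{EP} D. Easdown and C. E. Praeger, On minimal faithful permutation representations of finite groups, \emph{Bull. Austral. Math. Soc.} 38 (1988), 207--220.

\bibitem{EST} B. Elias, L. Silberman and R. Takloo-Bighash, Minimal permutation representations of nilpotent groups, arXiv:0705.4122.

\bibitem{Higman} G. Higman, Enumerating $p$-groups. I: Inequalities, \emph{Proc. London Math. Soc.} (3) 10 (1960), 24--30.

\bibitem{James} R. James, The groups of order $p^6$ ($p$ an odd prime), \emph{Math. Comp.} 34 (1980), 613--637.

\bibitem{Johnson} D. L. Johnson, Minimal permutation representations of finite groups, \emph{Amer. J. Math.} 93 (1971), 857--866.

\bibitem{Khukhro} E. I. Khukhro, \emph{$p$-Automorphisms of finite $p$-groups}, Cambridge University Press, 1998.

\bibitem{LQ} Y. Li and Y. Qiao, From almost tight $p$-group enumeration to $2$-group domination among finite groups, arXiv:2610.14509.

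\bibitem{OPU} E. A. O'Brien, S. K. Prajapati and A. Udeep, Exceptional groups of order $p^6$ for primes $p\ge5$, arXiv:2410.17902.

\bibitem{OV} E. A. O'Brien and M. R. Vaughan-Lee, The groups with order $p^7$ for odd prime $p$, \emph{J. Algebra} 292 (2005), 243--258.

\bibitem{Sims} C. C. Sims, Enumerating $p$-groups, \emph{Proc. London Math. Soc.} (3) 15 (1965), 151--166.

\bibitem{SX} N. Su and B. Xia, Almost all finite groups are $2$-groups of class two, arXiv:2610.11092.

\bibitem{Wright} D. Wright, Degrees of minimal embeddings for some direct products, \emph{Amer. J. Math.} 97 (1975), 897--903.

\end{thebibliography}

\end{document}
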